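\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Convergence and factorial divergence of the off-diagonal small-time heat kernel expansion in polynomial electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide the convergence of the off-diagonal small-time heat kernel expansion of the Klein--Gordon operator for every real polynomial electromagnetic field in four-dimensional Minkowski space. Arbitrary currents are allowed. The series converges if the field is constant or belongs to an explicit family aligned with a null direction, and one closed expression then generates all coefficients. For every other field, at every nonzero charge, the coefficients grow like a positive power of $n!$ along a subsequence, at almost every pair of points. Thus the plane wave and constant field examples of [V.~O.~Guba and A.~V.~Reznichenko, arXiv:2609.10640] belong to the only convergent families. In Euclidean space of any dimension, with a polynomial potential bounded below, only constant fields with at most quadratic potentials give convergence.
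\end{abstract}

\maketitle

\section{Introduction}

The proper-time method \cite{Schwinger,DeWitt} expresses propagators and one-loop effective actions through the heat kernel $h(\tau,x,y)=\langle x|e^{-iH\tau}|y\rangle$. We take a flat $d$-dimensional metric and the operator
\begin{equation}
H=D_\mu D^\mu+V(x),\qquad D_\mu=\partial_\mu+iA_\mu(x),
\end{equation}
with the charge included in $A_\mu$. The Minkowski signature is $(+,-,-,-)$. In the Euclidean case we put $g_{\mu\nu}=-\delta_{\mu\nu}$, so that $H$ is the magnetic Schr\"odinger operator. With $z=x-y$, the small-time expansion is
\begin{equation}\label{exp}
h\sim\frac{ie^{-iz^2/(4\tau)}}{(4\pi i\tau)^{d/2}}\,
e^{-iz^\mu\int_0^1d\theta A_\mu(y+\theta z)}\sum_{n\ge0}b_n(x,y)\tau^n .
\end{equation}
The coefficients are gauge invariant. They are fixed by $b_0=1$ and
\begin{equation}\label{rec}
(n+z\cdot\partial_x)b_n=-i\big[(\partial_x+i\mathcal A)^2+V\big]b_{n-1},\qquad
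\mathcal A_\mu=z^\alpha\int_0^1d\theta\,\theta F_{\alpha\mu}(y+\theta z).
\end{equation}

Guba and Reznichenko \cite{GR} extended the nonrecursive method of Nepomechie \cite{Nep} to $x\ne y$. They obtained $b_1$ and $b_2$ in closed form and tested them on plane waves and constant fields. Representations valid at every order are given in \cite{IK,Harge}, and partial resummations in \cite{FV}. These formulas do not tell us whether the series converges. It does so in both test cases of \cite{GR}, and one may ask how exceptional this is.

The general results on large orders are mostly upper bounds. Harg\'e \cite{Harge} proved Borel summability for a class of bounded entire vector potentials. Li, Li and Tang \cite{LLT} proved an $n!$ bound on analytic Riemannian manifolds and studied the conjectured relation of Borel singularities to complex geodesics. Divergence is known in soluble examples, such as the derivative expansion in $\mathrm{sech}^2$ fields \cite{DH}. The work closest to ours is that of Slobodenyuk \cite{Slob} on scalar potentials. For a polynomial of degree $L$ he argued that the coefficients grow like $\Gamma(n(L-2)/(L+2))$ when the coupling is an independent variable. He also showed that, for some nonpolynomial potentials, cancellations make the series converge at special couplings. A proof of divergence for a given field must exclude such cancellations.

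In this work we solve the problem for polynomial fields. We say that the expansion \emph{diverges with exponent} $\sigma>0$ if
\begin{equation}\label{sigma}
\limsup_{n\to\infty}\frac{\ln|b_n(x,y)|}{n\ln n}=\sigma
\quad\text{for almost all real }(x,y).
\end{equation}
In four dimensions we use coordinates with metric $2\,du\,dv-d\rho_1^2-d\rho_2^2$. We call $F$ \emph{aligned} with the null direction $\partial_v$ if
\begin{equation}\label{aligned}
F=E(u)\,du\wedge dv+B(u)\,d\rho_1\wedge d\rho_2+du\wedge\big[\alpha_i(u)+\alpha_{ij}(u)\rho_j\big]d\rho_i .
\end{equation}

\begin{theorem}\label{T1}
Let $F=dA$ be a real polynomial field of degree $k$ in four-dimensional Minkowski space, and let $V$ be constant. If $F$ is constant or aligned with some null direction, then the series in Eq.~\eqref{exp} converges for all $x,y$ and small $\tau$, and its sum is given by Eq.~\eqref{closed}. Otherwise it diverges with an exponent $0<\sigma\le k/(k+2)$.
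\end{theorem}

\begin{theorem}\label{T2}
Let $F$ and $V$ be real polynomials in Euclidean space of any dimension, and put $m=\max(\deg F+1,\frac12\deg V)$. If $m\le1$, the series converges to Eq.~\eqref{closed}. If $m>1$, and either $V$ is bounded below or $\deg V\neq2\deg F+2$, it diverges with an exponent $0<\sigma\le(m-1)/(m+1)$.
\end{theorem}

The convergent halves put in a uniform form the semiclassical exactness known for constant fields, plane waves and their aligned combinations \cite{Schwinger,Redmond,BF,Ilderton,SS}. The new content is the divergence in all remaining cases. The idea that turning points govern late terms is classical \cite{Dingle}, and we use it in a form that is insensitive to lower-degree terms of the field.

In Section II we show that a fold caustic of the complexified classical motion forces divergence. In Section III we find such caustics and prove both theorems. Two classical calculations are placed in Appendices A and B.

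\section{Large orders of the small-time expansion}

For polynomial $F$ and $V$, Eq.~\eqref{rec} shows that $b_n$ is a polynomial of degree $O(n)$. Let $\|b_n\|$ be the sum of the moduli of its coefficients, and define
\begin{equation}
\sigma=\limsup_{n\to\infty}\frac{\ln\|b_n\|}{n\ln n}.
\end{equation}
If $\sigma>0$, then Eq.~\eqref{sigma} holds. To see this, recall the inequality of Brudnyi and Ganzburg \cite{BG}. For a real polynomial $p$, a ball $\mathcal B\subset\mathbb R^N$ and a measurable set $\Omega\subset\mathcal B$ of positive measure,
\[
\sup_{\mathcal B}|p|\le\big(4N|\mathcal B|/|\Omega|\big)^{\deg p}\sup_\Omega|p| .
\]
Hence a bound $|b_n|\le n^{\sigma'n}$ for $n\ge n_0$ on a set of positive measure implies $\|b_n\|\le C^nn^{\sigma'n}$. This is impossible for $\sigma'<\sigma$. The opposite inequality in Eq.~\eqref{sigma} holds at every point. Here and below $C$ denotes constants independent of the order.

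\subsection{Semiclassical form of the series}

Assign integer weights $w_j\ge0$ to linear coordinates, so that the map $\Lambda_\varepsilon:X^j\mapsto\varepsilon^{-w_j}X^j$ multiplies the metric by $\varepsilon^{-2w}$ with $w>0$. Choose an integer $\kappa\ge0$ and put $\nu=2w+\kappa$. We call this scaling \emph{admissible} if
\begin{equation}
F_\varepsilon=\varepsilon^\nu\Lambda_\varepsilon^*F,\qquad
V_\varepsilon=\varepsilon^{\nu+\kappa}\Lambda_\varepsilon^*V
\end{equation}
are polynomial in $\varepsilon$. Then $(F_0,V_0)$ is the part of highest weight. In the variables $x=\Lambda_\varepsilon X$, $y=\Lambda_\varepsilon Y$, $\tau=\varepsilon^\kappa T$ the equation $i\partial_\tau h=Hh$ becomes
\begin{equation}
i\hbar\,\partial_Th=\big[(\hbar\partial_X+iA_\varepsilon)^2+V_\varepsilon\big]h,\qquad \hbar=\varepsilon^\nu,
\end{equation}
where $A_\varepsilon$ is the potential of $F_\varepsilon$ in the gauge $X\cdot A_\varepsilon=0$. The corresponding trajectories satisfy
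\begin{equation}\label{eom}
\ddot x=2F_\varepsilon\dot x+2\partial V_\varepsilon,\qquad x(0)=Y,\quad\dot x(0)=P .
\end{equation}
Time and initial data may be complex. Put $\Delta=\det\big(\partial x(T)/\partial P\big)$.

For bounded $X,Y,\varepsilon$ and small $T$ there is a unique nearly straight trajectory with $x(T)=X$. Let $S=-\int_0^T(\dot x^2/4+A_\varepsilon\cdot\dot x+V_\varepsilon)ds$ be its action, and let
\[
R=S+\frac{(X-Y)^2}{4T}+(X-Y)\cdot\int_0^1d\theta\,A_\varepsilon\big(Y+\theta(X-Y)\big).
\]
Rescaling $s=\theta T$ in Eq.~\eqref{eom} shows that $R$ and $\Delta/T^d$ are holomorphic at $T=0$, where they equal $0$ and $1$. The WKB ansatz $e^{iS/\hbar}\Delta^{-1/2}\sum_l\hbar^la_l$ gives the transport equations
\begin{equation}\label{transport}
\frac{da_l}{dT}=-i\Delta^{1/2}\,\Box_X\big(\Delta^{-1/2}a_{l-1}\big),\qquad
a_0=1,\qquad a_l|_{T=0}=0\quad(l\ge1),
\end{equation}
where $d/dT$ is taken along the trajectory. Since $a_l=O(T^l)$ and the solution of Eq.~\eqref{rec} is unique, we have an identity of formal series in $T$:
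\begin{equation}\label{wkb}
\sum_nb_n(\Lambda_\varepsilon X,\Lambda_\varepsilon Y)(\varepsilon^\kappa T)^n
=e^{iR/\hbar}\Big(\frac{\Delta}{T^d}\Big)^{-1/2}\mathfrak a,\qquad
\mathfrak a=\sum_l\varepsilon^{\nu l}a_l .
\end{equation}

We need the bound
\begin{equation}\label{gevrey}
|a_l|\le C^{l+1}\,l! .
\end{equation}
For small $T$, iteration of Eq.~\eqref{transport} writes $a_l$ as an ordered $l$-fold integral. The integrand contains $l$ second-order operators with bounded holomorphic coefficients, separated by substitutions $X\to x(s)$. Since $x(\theta T)-Y=\theta(X-Y)+O((1-\theta)|T|)$, these substitutions map each ball $|X-Y|<r'$, $r\le r'\le2r$, into itself. Cauchy's inequality, with the radius reduced by $r/l$ for each operator, gives a factor $(Cl^2)^l$. The ordered integration gives $|T|^l/l!$, and Eq.~\eqref{gevrey} follows.

The bound remains valid, locally uniformly, when $a_l$ is continued along a trajectory over any path in $T$ on which $\Delta\ne0$. In the variables $(T,P)$, Eq.~\eqref{transport} reads $\partial_Ta_l=\mathcal La_{l-1}$, with $\mathcal L$ of second order in $P$. Fix a small $T_1$. Then $a_l(T)$ is the sum over $i\le l$ of $i$-fold ordered integrals of $\mathcal L\cdots\mathcal L\,a_{l-i}(T_1)$. The same argument bounds the $i$th term by $(Ci^2)^iC^{l-i+1}(l-i)!/i!$.

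The construction is covariant under the scaling:
\[
\varepsilon^{\nu l}a_l(T,X,Y;\varepsilon)=a_l(\varepsilon^\kappa T,\Lambda_\varepsilon X,\Lambda_\varepsilon Y;1).
\]
The left side is $O(\varepsilon^{\nu l})$. On the right side $T^n$ comes with powers $\varepsilon^j$, $j\le\kappa n$, because the weights are nonnegative. Therefore $a_l$ contributes at order $T^n$ only if $\nu l\le\kappa n$. Setting $\varepsilon=1$ and using Eq.~\eqref{gevrey}, we obtain
\begin{equation}\label{upper}
\sigma\le\kappa/\nu .
\end{equation}
If $\kappa=0$, all $a_l$ with $l\ge1$ vanish. The series then converges, and
\begin{equation}\label{closed}
\sum_nb_n(x,y)\tau^n=e^{iR}\,\big(\Delta/\tau^d\big)^{-1/2},
\end{equation}
with $R$ and $\Delta$ computed for the original fields.

\subsection{Folds force divergence}

A holomorphic map $\mathbb C^d\to\mathbb C^d$ has a \emph{fold} at a point if its differential has corank one there and its Jacobian has a nonzero derivative along the kernel. We say that a background has a fold if the map $P\mapsto x(T)$ has one, for some $Y$ and some path in complex time along which the trajectory exists.

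\begin{proposition}\label{P}
If $(F_0,V_0)$ has a fold for some admissible scaling, then $\sigma>0$.
\end{proposition}

\emph{Proof.} Suppose that $\sigma\le0$. Call a formal series $\sum_jc_j\varepsilon^j$ \emph{small} on a set if, for every $\eta>0$, it satisfies $|c_j|\le C_\eta\eta^jj^{j/\nu}$ on that set. This property survives a substitution of the argument that depends holomorphically on $\varepsilon$, $|\varepsilon|\le r$, and takes values in the set. Indeed, the new coefficients are bounded by $\sum_{i\le j}r^{i-j}\sup|c_i|$. We show that $\mathfrak a$ is small near the fold, and then that it cannot be.

\emph{Step 1: small times.} Let $c_{nj}$ be the coefficient of $T^n\varepsilon^j$ in $\mathfrak a$, with $X,Y$ bounded. Equation \eqref{gevrey} gives $|c_{nj}|\le C^{n+j+1}j^{j/\nu}$. Solving Eq.~\eqref{wkb} for $\mathfrak a$ and applying Cauchy's inequality on $|\varepsilon|=1$ gives $|c_{nj}|\le C_\gamma^{n+1}n^{\gamma n}$ for every $\gamma>0$.

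Take $|T|\le\min(1,1/(2C))$ and an integer $K$. Use the first bound for $n>Kj$, and the second, with $\gamma<1/(K\nu)$, for $n\le Kj$:
\[
\sum_n|c_{nj}T^n|\le C^{j+1}2^{-Kj}j^{j/\nu}+(Kj+1)\,C_\gamma^{Kj+1}(Kj)^{\gamma Kj}.
\]
Since $K$ is arbitrary, $\mathfrak a$ is small for these $T$.

\emph{Step 2: continuation.} The fold points form a smooth hypersurface in $(T,P)$, and the zeros of $\Delta$ in $T$ are isolated. We may therefore choose a fold point $(T_*,P_*)$ at which $\partial_T\Delta\ne0$. Substitute $X=x(T)$, with $P=P_*$ and $\varepsilon$ in a small disc, and write $\mathfrak a=\sum_jc_j(T)\varepsilon^j$. Deform the path slightly to avoid the zeros of $\Delta$.

By Eq.~\eqref{gevrey}, the subharmonic functions $j^{-1}\ln\big(|c_j|\,j^{-j/\nu}\big)$ are locally uniformly bounded above along the path. By Step 1 they tend to $-\infty$ near its beginning. On a connected domain, a locally upper bounded sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite{Hor}. Applying this to subsequences, we conclude that $\mathfrak a$ is small along the whole path and on compact subsets of a punctured disc about $T_*$.

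\emph{Step 3: the pole at the fold.} The variation of the final canonical momentum along the kernel is nonzero, say in the component $p_1$. Then $(T,p_1,X^2,\dots,X^d)$ are coordinates on the family of trajectories near the fold, with a generating function $\Phi$ such that $X^1=-\Phi'$. Primes denote $\partial/\partial p_1$. The function $\zeta=\Phi''$ equals $\Delta$ times a nonvanishing factor, and the fold condition is $\Phi'''\ne0$.

In this mixed representation the transport equations are regular at the fold. Where $\zeta\neq0$, the formal stationary phase expansion of
\[
\int dp_1\,e^{i(p_1X^1+\Phi)/\hbar}\sum_l\hbar^l\varphi_l
\]
maps their solutions bijectively to WKB solutions in $X$ \cite{MF}. Match the two descriptions at one time close to $T_*$. This gives amplitudes $\varphi_l$ holomorphic in a common neighborhood of the fold, with $\varphi_0\ne0$.

At order $\hbar^l$ the stationary phase expansion contains at most $3l$ factors $1/\zeta$. The maximum is reached only by the term with $2l$ cubic vertices. Hence $a_l=\zeta^{-3l}g_l$, where $g_l$ is holomorphic, and at the fold
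\begin{equation}\label{airy}
|g_l|=\Big(\frac{|\Phi'''|^2}{36}\Big)^l\frac{(6l-1)!!}{(2l)!}\ge c^l\,l!,\qquad c>0 .
\end{equation}

Now use $\zeta$ instead of $T$ as the variable, and write $\mathfrak a=\sum_j\tilde c_j(\zeta)\varepsilon^j$. This series is small on a circle $|\zeta|=r$. Only $a_0,\dots,a_l$ contribute to $\tilde c_{\nu l}$. So $\zeta^{3l}\tilde c_{\nu l}$ is holomorphic in the disc, and its value at the center is that of $g_l$ at the fold. The maximum principle and Eq.~\eqref{airy} give
\[
\max_{|\zeta|=r}|\tilde c_{\nu l}|\ge r^{-3l}c^l\,l! ,
\]
which contradicts smallness. $\square$

Three elementary facts will help us to find folds.
\begin{enumerate}
\item A fold persists under a small holomorphic perturbation of the map.
\item Suppose some components of a map can be solved for as many variables. Then a fold of the remaining map, at fixed values of those components, is a fold of the whole map.
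\item For $V=0$, multiplying $F$ by a nonzero constant rescales time, and an affine conformal map takes trajectories to rescaled trajectories. So if a limit of fields obtained from $F$ by these operations has a fold, then $F$ has one.
\end{enumerate}

\section{Polynomial fields}

\subsection{Euclidean fields}

\begin{lemma}\label{L1}
Let the metric be Euclidean. Let $F$ and $V$ be real homogeneous polynomials of degrees $m-1$ and $2m$, with $m>1$, not both zero. If $V\ge0$ or $F=0$, there is a fold.
\end{lemma}

\emph{Proof.} When $F=0$ we may change the sign of $V$ by passing to imaginary time. So we can choose a real $Y$ with $V(Y)>0$ or, if $V\equiv0$, with $F(Y)\ne0$. Consider real trajectories from $Y$, and suppose that none has a fold.

We first show that almost no point is conjugate to $Y$, by an argument familiar from the theory of conjugate loci \cite{Warner}. Let $J=\partial x(T)/\partial P$ have corank one and kernel $\xi$. By conservation of the Wronskian, the nonzero vector $\dot J\xi$ is orthogonal to the range of $J$. Hence $\partial_T\Delta\ne0$, and these points form a smooth hypersurface in $(T,P)$. As there is no fold, $\xi$ is tangent to it. The restriction of $(T,P)\mapsto x(T)$ to the hypersurface is therefore critical everywhere. Points of higher corank are critical for the unrestricted map. By Sard's theorem, we can fix an $X$ that is not conjugate to $Y$ along any real trajectory.

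Continue the nearly straight trajectory from $Y$ to $X$ as $T$ increases from a small $T_1$. Its Morse index stays zero. Its energy $\mathcal E=|\dot x|^2/4+V$ satisfies $\partial_TS=-\mathcal E\le-V(Y)\le0$. Under $x\to tx$, $T\to t^{1-m}T$ the action is multiplied by $t^{m+1}$. In the gauge $x\cdot A=0$, Euler's identity gives, with Euclidean scalar products,
\begin{equation}
(m-1)\,\mathcal ET=(m+1)S-\tfrac12X\cdot\dot x(T)+\tfrac12Y\cdot\dot x(0)\le C\big(1+\sqrt{\mathcal E}\big).
\end{equation}
Thus $\mathcal E=O(1/T)$ for $T\ge T_1$.

For bounded $T$ the trajectories remain in a compact set. If $V\ge0$, this follows from $|\dot x|\le2\sqrt{\mathcal E}$. If $F=0$, it follows from $\frac12\int|\dot x|^2ds=S+\mathcal ET$. The implicit function theorem therefore continues the family to all $T$.

If $V(Y)>0$, the bound $\mathcal E=O(1/T)$ contradicts $\mathcal E\ge V(Y)$. If $V\equiv0$, then $P\to0$, so on bounded time intervals the trajectories approach the particle at rest at $Y$. Since $F(Y)\ne0$, that solution has a conjugate point after one cyclotron period. The Morse index is then positive for large $T$, which is again a contradiction. $\square$

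Theorem~\ref{T2} follows. For $m\le1$, equal weights with $\kappa=0$ are admissible. For $m>1$, take $w_j=w=2$ and $\kappa=2(m-1)$. The hypotheses give $V_0\ge0$ or $F_0=0$, so Lemma~\ref{L1}, Proposition~\ref{P} and Eq.~\eqref{upper} apply.

\subsection{Constant and aligned fields}

From now on we work in four-dimensional Minkowski space with constant $V$. For a monomial two-form, let $n_u,n_\rho,n_v$ be its degrees in $u,\rho,v$, with the differentials counted. Then Eq.~\eqref{aligned} says precisely that
\begin{equation}\label{mono}
n_\rho+2n_v\le2
\end{equation}
for all monomials of $F$. This condition is preserved by translations and by the Lorentz transformations that fix the direction $\partial_v$. A field aligned with two different directions is constant. Indeed, taking these directions to be $\partial_v$ and $\partial_u$, we get $n_u+n_\rho+n_v\le2$.

For an aligned field the weights $(w_u,w_\rho,w_v)=(0,1,2)$ are admissible with $\kappa=0$. For a constant field so are equal weights. This proves the first part of Theorem~\ref{T1}.

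As a check, a constant field gives $\Delta/\tau^4=\det[\sinh(F\tau)/(F\tau)]$ and $R=-\frac14z(F\coth F\tau-\tau^{-1})z-V\tau$. A plane wave with profile $f(u)$ and unit polarization gives $\Delta=\tau^4$ and $R=-(V+\langle f^2\rangle-\langle f\rangle^2)\tau$, with averages over the segment from $y$ to $x$. In these cases Eq.~\eqref{closed} reproduces the two kernels used in \cite{GR}.

For the second part we have $V_0=0$, and we rescale time so that $\ddot x=F\dot x$. We will reduce the problem to closed fields of the form
\begin{equation}\label{wave}
F=E(u)\,du\wedge dv+B(u)\,d\rho_1\wedge d\rho_2+du\wedge\alpha_i(u,\rho)\,d\rho_i .
\end{equation}

\begin{lemma}\label{L2}
A real polynomial field \eqref{wave} is aligned or has a fold.
\end{lemma}

\emph{Proof.} Let $\alpha$ have degree $p\ge2$ in $\rho$. The equations of motion are triangular:
\[
\ddot u=-E\dot u,\qquad
\ddot\rho_i=\alpha_i\dot u-B\epsilon_{ij}\dot\rho_j,\qquad
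\ddot v=E\dot v+\alpha_i\dot\rho_i .
\]
For small times, $u(T)$ and $v(T)$ can be solved for $\dot u(0)$ and $\dot v(0)$. Take a generic real $u(0)=u_0$ and $\dot u(0)=1$. Put $\rho=L\rho'$, $s=L^{(1-p)/2}s'$ and let $L\to\infty$. The transverse equation tends to $\ddot\rho'=\alpha^{\rm top}(u_0,\rho')$, where $\alpha^{\rm top}$ is the part of degree $p$.

Since $dF=0$, we have $\partial_1\alpha_2-\partial_2\alpha_1=B'(u)$. So $\alpha^{\rm top}$ is the gradient of a real homogeneous polynomial of degree $p+1\ge3$. Lemma~\ref{L1} provides a fold. $\square$

\subsection{Fields with a nonzero invariant}

The eigenvalues of $F^\mu{}_\nu$ are $\pm E_*$ and $\pm iB_*$, with $E_*,B_*\ge0$. The functions $E_*$ and $B_*$ are continuous, and each is analytic where it is positive. The field is null if both vanish identically.

\begin{lemma}\label{L3}
Let $F$ be a real polynomial field that is not null, and let $F_\varepsilon=F$ for a scaling with $\kappa>0$. If $F$ has no fold, it has the form \eqref{wave}.
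\end{lemma}

\emph{Proof.} Let $f$ be $E_*$ or $B_*$, and work on the set $f>0$. Homogeneity gives $f(\Lambda_\varepsilon x)=\varepsilon^{-\kappa}f(x)$, so $\partial f\ne0$ there. At each such point space-time splits into a timelike and a spacelike plane invariant under $F$. In Appendix A we show that the absence of folds makes the projection of $\partial f$ on each plane have zero square. The spacelike projection therefore vanishes, and $\ell=\partial f$ is a null eigenvector of $F$.

Since $(\partial f)^2=0$, the integral curves of $\ell$ are straight lines on which $f$ and $\ell$ are constant. They never leave the set $f>0$, so they are complete. Along them the Hessian $K$ of $f$ obeys $K'=-K^2$. It induces a symmetric operator on the definite plane $\ell^\perp/\ell$. A nonzero eigenvalue of this operator would blow up at a finite distance, so the operator vanishes.

Thus the level sets of $f$ are locally null hyperplanes. Being closed, their connected components are whole hyperplanes. They are disjoint, hence parallel. So $f$ depends on one null coordinate, and the corresponding constant null direction is an eigendirection of $F$. As $F$ is polynomial, this holds everywhere.

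Suppose that neither $E_*$ nor $B_*$ vanishes identically and that their directions differ. We may choose coordinates with $B_*=B_*(u)$ and $E_*=E_*(v)$. Then $F=E(v)\,du\wedge dv+B(u)\,d\rho_1\wedge d\rho_2$, and $dF=0$ gives $B'=0$. This contradicts $\partial B_*\ne0$.

So there is a single direction $\partial_v$, and $F=E(u)\,du\wedge dv+B(u)\,d\rho_1\wedge d\rho_2+du\wedge\alpha_i\,d\rho_i$. Finally, $dF=0$ gives $\partial_v\alpha_i=0$. $\square$

\subsection{Null fields}

\begin{lemma}\label{L4}
A real polynomial null field without folds has the form \eqref{wave}.
\end{lemma}

\emph{Proof.} Where $F\ne0$, it annihilates exactly one null direction $\ell$. Place the origin at any such point, with $\ell=\partial_v$ there. Nearby we have $\ell=\partial_v+\psi_i\partial_{\rho_i}+\frac12|\psi|^2\partial_u$ and
\begin{equation}\label{null}
F=\big(du-\psi_id\rho_i+\tfrac12|\psi|^2dv\big)\wedge\chi_j\big(d\rho_j-\psi_jdv\big),
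\end{equation}
where $\psi$ and $\chi$ are analytic, $\psi(0)=0$ and $\chi(0)\ne0$.

\emph{The rays are straight.} Rotate so that $\chi(0)\propto(1,0)$, and put $c=\partial_v\psi(0)$. Substitute $(u,\rho,v)\to(r^3u,r^2\rho,rv)$, divide by $r^5$ and let $r\to0$. The limit is Eq.~\eqref{null} with $\psi=cv$ and constant $\chi$. It is closed only if $c_2=0$. If $c_1\ne0$, a further rescaling turns it into
\begin{equation}\label{model}
F=du\wedge d\rho_1-v\,du\wedge dv+\tfrac12v^2\,d\rho_1\wedge dv ,
\end{equation}
which has a fold by Appendix B. Hence $c=0$ at every point, and the integral curves of $\ell$ are straight.

\emph{Neighboring rays are parallel.} On the $v$ axis we now have $\psi=0$. The matrix $M_{ij}(v)=\partial\psi_i/\partial\rho_j$ obeys $M'=-M^2$, so $M(v)=M_0(1+vM_0)^{-1}$. Substitute $(u,\rho,v)\to(r^2u,r\rho,v)$, divide by $r^3$ and let $r\to0$. The limit $F_1$ is Eq.~\eqref{null} with $\psi=M(v)\rho$ and $\chi=\chi(v)$. It is polynomial, being the part of $F$ of lowest weight. The condition $dF_1=0$ gives $\chi'=-M^{\mathsf T}\chi$, that is,
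\[
\chi(v)=(1+vM_0^{\mathsf T})^{-1}\chi(0).
\]

If $M_0$ were not nilpotent, then $M(v)=O(1/v)$ and $\chi(v)=O(1)$ as $v\to\infty$. The components $\chi_i\psi_i$ and $\epsilon_{ij}\chi_i\psi_j$ of $F_1$ are polynomial in $v$, so they would vanish. This would force $M_0=0$. Hence $M_0$ is nilpotent.

If $M_0\ne0$, a rotation gives $\psi=(\mu\rho_2,0)$ with $\mu\ne0$, and $\chi(v)=(\chi_1,\chi_2-\mu\chi_1v)$ with constant $\chi_1,\chi_2$. Apply the boost $(u,v)\to(u/L,Lv)$ and let $L\to\infty$. The leading term of $F_1$ is a nonzero multiple of $v\rho_2^2\,dv\wedge d\rho_2$ if $\chi_1\ne0$, and of $\rho_2^2\,dv\wedge d\rho_2$ otherwise. Both have a fold, by the proof of Lemma~\ref{L2} with $u$ and $v$ exchanged. Hence $M_0=0$ at every point, and $F$ is constant along each ray.

\emph{The direction is constant.} We have shown that the direction $\ell$ does not change along $\ell^\perp$. So each point with $F\ne0$ lies on a null hyperplane $\Sigma$ on which $F$ annihilates the fixed normal $\ell_\Sigma$. This holds near the point, and therefore on all of $\Sigma$.

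If two such hyperplanes $\Sigma,\Sigma'$ were not parallel, a ray of $\Sigma$ carrying $F\ne0$ would meet $\Sigma'$. At the intersection a nonzero null field would annihilate two null directions, which is impossible. Thus $\ell=\partial_v$ everywhere and $F=du\wedge\alpha_id\rho_i$. Closedness gives $\partial_v\alpha_i=0$. $\square$

\subsection{General fields}

We now complete the proof of Theorem~\ref{T1}. Let $F$ have degree $k\ge1$ and be aligned with no direction. Equal weights with $w=1$, $\kappa=k$ give $\sigma\le k/(k+2)$. If the leading homogeneous part of $F$ has a fold, Proposition~\ref{P} applies. Otherwise, by Lemmas~\ref{L2}--\ref{L4}, that part is aligned with some direction $\partial_v$.

Consider the weights $(1-\beta,1,1+\beta)$, $0\le\beta\le1$. A monomial has weight
\begin{equation}\label{weight}
\tfrac12(1+\beta)(n_\rho+2n_v)+\tfrac12(1-\beta)(n_\rho+2n_u).
\end{equation}
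At $\beta=0$ all monomials of $F$ of highest weight satisfy Eq.~\eqref{mono}. At $\beta=1$ none of them does, because $F$ is not aligned. So at some rational $\beta\in(0,1)$ the part $F_0$ of highest weight contains monomials of both kinds.

A monomial violating Eq.~\eqref{mono} has weight at least $n_\rho+(1+\beta)n_v>2$. After clearing denominators we therefore have an admissible scaling with $\kappa>0$.

The field $F_0$ is not aligned with $\partial_v$. It also contains a monomial that satisfies Eq.~\eqref{mono} and has weight greater than $2$. Such a monomial is not constant, and by Eq.~\eqref{weight} it has $n_\rho+2n_u>2$. So $F_0$ is not constant and is not aligned with $\partial_u$.

A nonconstant field is aligned with at most one direction. For $F_0$ this direction would be preserved by the scaling, and hence by the boosts in the $(u,v)$ plane. It would be $\partial_u$ or $\partial_v$, and both are excluded. By Lemmas~\ref{L2}--\ref{L4}, $F_0$ has a fold, and Proposition~\ref{P} gives $\sigma>0$. $\square$

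The divergence may be invisible on the diagonal. The vacuum wave $F=du\wedge d\,\mathrm{Re}(\rho_1+i\rho_2)^3$ is not aligned, so its off-diagonal expansion diverges. However, a boost about any point in the $(u,v)$ plane multiplies this field by an arbitrary positive constant. The coefficients $b_n(x,x)$ are therefore those of the free operator.

\section{Conclusion}

We have classified the real polynomial electromagnetic fields in four-dimensional Minkowski space according to the behavior of the whole off-diagonal series. It converges only for constant and aligned fields, where Eq.~\eqref{closed} gives all its coefficients. In all other cases it diverges factorially. Both classes are unchanged when $F$ is multiplied by a nonzero constant, so no special value of the charge restores convergence. Minkowski spaces of dimension two and three are covered by adding coordinates on which nothing depends. We have also obtained the Euclidean classification in every dimension for potentials bounded below.

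We have proved that $\sigma$ is positive and bounded it from above, but we have not determined its value. Nonpolynomial fields, general Minkowski fields with $d>4$, and Euclidean potentials of degree $2\deg F+2$ that are unbounded below are not treated here.

\appendix

\section{Folds near a particle at rest}

Let $F$ be a real polynomial field without folds, and let $\lambda$ be a nonzero eigenvalue of $F$ at a real point $Y$. Choose null vectors $e_\pm$ with $Fe_\pm=\pm\lambda e_\pm$ and $e_+\cdot e_-=1$ at $Y$. Write $q=q^+e_++q^-e_-+q^\perp$ and $\lambda_\pm=e_\pm\cdot\partial\lambda$. We prove that
\begin{equation}\label{claim}
\lambda_+\lambda_-=0,\qquad(\partial\lambda)_\perp^2=0 .
\end{equation}

Multiply $F$ by a constant so that $\lambda(Y)=i$. On the transverse plane $F(Y)$ then has real eigenvalues $\pm\mu$, $\mu\ge0$, and it vanishes there if $\mu=0$. We use two identities:
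\begin{equation}\label{ident}
[(\partial_\xi F)q]^\pm=\pm(\xi\cdot\partial\lambda)\,q^\pm\quad\text{if }q^\perp=0,\qquad
(\partial_{e_-}F)e_+-(\partial_{e_+}F)e_-=\partial\lambda .
\end{equation}
The first follows from antisymmetry and first-order perturbation theory. The second then follows from $dF=0$.

Put $x=Y+q$ and $T=T_N+\delta$, with $T_N=2\pi N$. Prescribe $\dot q^\pm(0)=\pm ia_\pm$, and fix $\dot q^\perp(0)$ by $q^\perp(T)=0$. This is possible because the transverse block of the linearized map is invertible. Expand $q=\xi+q_2+q_3+\cdots$ in powers of $a_\pm$. Then
\[
\xi=a_+(e^{is}-1)e_++a_-(e^{-is}-1)e_-,\qquad \ddot q_n-F(Y)\dot q_n=j_n,
\]
\[
j_2=(\partial_\xi F)\dot\xi,\qquad
j_3=(\partial_{q_2}F)\dot\xi+(\partial_\xi F)\dot q_2+\tfrac12(\partial_\xi^2F)\dot\xi ,
\]
and $q_n^\pm(T_N)=\mp i\int_0^{T_N}(e^{\mp is}-1)j_n^\pm ds$. By Eq.~\eqref{ident},
\begin{equation}\label{second}
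\begin{aligned}
q^+(T)&=i\delta a_+-T_N(\lambda_+a_+^2+2\lambda_-a_+a_-)+O_3,\\
q^-(T)&=-i\delta a_-+T_N(\lambda_-a_-^2+2\lambda_+a_+a_-)+O_3,
\end{aligned}
\end{equation}
where $O_3$ denotes terms of order at least three in $(a_+,a_-,\delta)$.

Up to a linear change of the target, the quadratic part is the gradient of $i\delta a_+a_--T_N(\lambda_+a_+^2a_-+\lambda_-a_+a_-^2)$. If $\lambda_+\lambda_-\ne0$, rescaling reduces this function to $6a_+a_-+a_+^2a_-+a_+a_-^2$. Its gradient has a fold at $a_\pm=-1$, with kernel $(1,1)$. This proves the first equality in Eq.~\eqref{claim}.

By symmetry we may now take $\lambda_+=0$. Suppose that $(\partial\lambda)_\perp^2\neq0$. By Eq.~\eqref{ident}, the mean value of $j_2$ is $ia_+a_-\partial\lambda$. Its other harmonics have frequencies $\pm1,\pm2$, which do not resonate with the transverse motion. So at $T=T_N$ the function $q_2^\perp$ is the sum of a periodic part, bounded uniformly in $N$, and the response $\bar q$ to the mean force.

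The two eigencomponents of $\bar q$ are those of the mean force multiplied by $\phi(s)$ and $\phi(T_N-s)$, where
\[
\phi(s)=-\frac s\mu+\frac{T_N}\mu\,\frac{e^{\mu s}-1}{e^{\mu T_N}-1}\quad(\mu>0),\qquad
\phi(s)=\tfrac12s(s-T_N)\quad(\mu=0).
\]
The integral $I_N=\int_0^{T_N}\phi\,ds$ equals $-T_N^2/(2\mu)+O(N)$ in the first case and $-T_N^3/12$ in the second. In both cases $N+\int|\dot\phi|\,ds=O(|I_N|/N)$.

In $q_3^\pm(T_N)$, the periodic part and the term with $\partial^2F$ contribute $O(N)$. The term $(\partial_\xi F)\dot{\bar q}$ contributes $O(\int|\dot\phi|\,ds)$. The term $(\partial_{\bar q}F)\dot\xi$ contributes $\pm a_\pm\int(1-e^{\pm is})\,\bar q\cdot\partial\lambda\,ds$, and we integrate its oscillating part by parts. Together these give
\begin{equation}\label{third}
\pm c_N\,a_+a_-\,a_\pm,\qquad c_N=i(\partial\lambda)_\perp^2I_N,
\end{equation}
up to a cubic form with coefficients $O(|c_N|/N)$. The only other contribution comes from $q_2^\pm$. These vanish if $\lambda_-=0$. If $\lambda_-\ne0$, Eq.~\eqref{ident} shows that $q_2^-$ does not depend on $a_+$ at any time, and that $q_2^\pm$ add only a multiple of $a_-^3$ to $q_3^-$.

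\emph{Case $\lambda_-=0$.} Replace $a_\pm$ by $ra_\pm$, set $i\delta=c_Nr^2$, and divide the map by $c_Nr^3$. Let $r\to0$ and then $N\to\infty$. The limit is $q^\pm=\pm a_\pm(1+Z)$, with $Z=a_+a_-$. In the coordinates $(a_+,Z)$ and $(q^+,q^+q^-)$ it reads $\big(a_+(1+Z),\,-Z(1+Z)^2\big)$. This has a fold at $Z=-1/3$.

\emph{Case $\lambda_-\ne0$.} Fix $N$ so large that the coefficient $-c$ of $a_+a_-^2$ in $q_3^-(T_N)$ is nonzero. Put $\gamma=T_N\lambda_-$ and
\[
i\delta=2\gamma r,\qquad a_+=r^{3/2}a,\qquad a_-=r+r^{7/4}b .
\]
Subtract the values at $a=b=0$. Equations \eqref{second} and \eqref{third} give, as $r\to0$,
\[
r^{-13/4}q^+\to-2\gamma ab,\qquad r^{-7/2}q^-\to\gamma b^2-ca .
\]
Fix the second component at a value $Z\ne0$. The first is then proportional to $b(\gamma b^2-Z)$, which has a nondegenerate critical point. This is a fold.

Both cases contradict the assumption on $F$, and Eq.~\eqref{claim} is proved.

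\section{A fold for the field \eqref{model}}

The coordinate $\rho_2$ decouples. With $\rho=\rho_1$, the remaining equations are
\[
\ddot v=\dot\rho-v\dot v,\qquad
\ddot\rho=\dot u-\tfrac12v^2\dot v,\qquad
\ddot u=v\dot u-\tfrac12v^2\dot\rho .
\]
Put $W=\dot v$. Up to constants, the first two equations give $\rho=W+v^2/2$ and $u=\dot W+vW+v^3/6$. The third becomes
\begin{equation}
\dddot W+3W\dot W=0 .
\end{equation}
Take $-1\le s\le1$ and $v(-1)=0$, and write $[f]=f(1)-f(-1)$. After polynomial changes of coordinates, the map $P\mapsto x(T)$ sends a solution $W$ to
\[
\Big(\textstyle\int W ds,\quad[W],\quad[\dot W]+W(1)\int Wds\Big).
\]

Linearize about the constant solution $W=\omega^2/3$. The variations are spanned by $1$, $\cos\omega s$ and $\sin\omega s$. Choose $\omega\in(\pi,3\pi/2)$ with $\tan\omega=\omega/4$, and put $t=\sin\omega/\omega$. Then $\cos\omega=4t$ and $0<|t|\le1/4$. The first two components leave only the variation $\eta=\cos\omega s-t$. The third component on it equals
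\[
[\dot\eta]+\tfrac23\omega^2\eta(1)=\tfrac23\omega^2(\cos\omega-4t)=0 .
\]
So the corank is one.

If this point were not a fold, the second derivative of the map along $\eta$ would lie in the range of the differential. There would then be a function $\eta_2$ with
\[
\ddot\eta_2+\omega^2\eta_2=-\tfrac32\eta^2+\mathrm{const},\qquad
\textstyle\int\eta_2\,ds=[\eta_2]=[\dot\eta_2]+\tfrac23\omega^2\eta_2(1)=0 .
\]
Multiply the equation by $\eta$ and integrate by parts. The boundary terms cancel, and we get $\int\eta^3ds=0$. However,
\[
\int_{-1}^1\eta^3ds=\tfrac13\,t\,(8t^2-5)\ne0 .
\]
Hence the field \eqref{model} has a fold.

\end{document}
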